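\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\fb}{\mathfrak b}
\newcommand{\op}{\boldsymbol{\rho}}
\newcommand{\opp}{\boldsymbol{p}}
\newcommand{\gam}{\boldsymbol{\gamma}}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sT}{\mathsf T}
\newcommand{\Wh}{W_{2,\hbar}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weight}[1]{\langle #1\rangle}
\newcommand{\Nrm}[2]{\left\|#1\right\|_{#2}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sign}{sign}

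\title[A Short Proof of the Global Limit from Hartree to Vlasov]{A Short Proof of the Global Semiclassical Limit from Hartree to Vlasov Equation for Concentrated Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lafleche's global in time semiclassical limit from the Hartree to the Vlasov equation with singular interactions in dimension $d\geq 3$, and of the moment bounds on which it rests. A single Lebesgue norm of the spatial density drives both the velocity moments and the Eulerian moments. A linear combination of the two then satisfies one differential inequality, which can be integrated from $t=0$ to infinity. The argument also gives an explicit smallness condition, allows more potentials, and shows that the higher velocity moments stay bounded in time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
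\tableofcontents

\section{Introduction}

Classical particles that interact through a real pair potential $K$ are described, in the mean-field regime, by a phase space density $f(t,x,\xi)\geq 0$ solving
\begin{equation}\label{eq:Vlasov}\tag{Vlasov}
	\partial_t f+\xi\cdot\nabla_x f+E_f\cdot\nabla_\xi f=0,
\end{equation}
with $E_f=-\nabla K*\rho_f$ and $\rho_f=\int_{\R^d}f\dd\xi$. For quantum particles, $f$ is replaced by a density operator $\op$, that is, a nonzero nonnegative trace class operator on $L^2(\R^d)$. It evolves by
\begin{equation}\label{eq:Hartree}\tag{Hartree}
	i\hbar\,\partial_t\op=[H,\op],\qquad H=\tfrac12|\opp|^2+V,\qquad V=K*\rho.
\end{equation}
Here $\opp=-i\hbar\nabla$, and the spatial density $\rho$ is the diagonal of the kernel of $\op$. We write $E=-\nabla V$ and $h=2\pi\hbar$.

Weak convergence from the second equation to the first as $\hbar\to0$ goes back to Lions and Paul \cite{LP} and to Markowich and Mauser \cite{MM}. Rates were found for regular potentials, for instance in \cite{BPSS,GP}, and later for singular ones \cite{L19,LS}. In \cite{L21}, Lafleche proved that for short-range singular potentials and spatially concentrated data, the estimate of \cite{L19} holds for all times. The core of his work is a bound on the Eulerian moments $\tr(|x-t\opp|^n\op)$ that is uniform in $t$ and $\hbar$. Its classical ancestors are the dispersive estimates of \cite{BD,Pe,Ca99}.

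Since then, Iacobelli and Lafleche \cite{IL} have improved the stability estimate in the Coulomb case. Hadama and Hong \cite{HH25,HH26} have obtained uniform dispersive bounds and the limit of scattering states for data that are small in weighted Schatten norms. Their hypotheses differ from the moment conditions considered here. We do not know of a second proof of the theorems of \cite{L21}.

The proof in \cite{L21} starts from a differential inequality for the Eulerian moment that is singular at $t=0$. Small times therefore need their own argument, which uses the local theory of \cite{L19} and a long lemma on traces of products of $x$ and $\opp$. Two inductions on the order of the moments follow, and then the propagation of weighted Schatten norms from \cite{L19}.

Here we avoid all of these steps. Let $\mu_n$ and $\ell_n$ be the $n$-th roots of the velocity moment and of the Eulerian moment. We show that, for some $a>1$ and one function $F_n$ built from a Lebesgue norm of $\rho$,
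\begin{equation*}
	|\dot\mu_n|\leq F_n,\qquad |\dot\ell_n|\leq t\,F_n,\qquad F_n\leq C\min(\mu_n,\ell_n/t)^{1+a}.
\end{equation*}
For $\tau>0$, the sum $Y=\ell_n+\tau\mu_n$ then satisfies $\dot Y\leq C\,(t+\tau)^{-a}\,Y^{1+a}$. The coefficient is integrable on the whole half-line, and the global bound follows at once. Higher moments only require H\"older's inequality for $F_n$. The $L^\infty$ bound on $\rho$ comes from a linear energy estimate.

The tools are known ones. The use of $x-t\opp$ and of its factorization is standard for Schr\"odinger equations \cite{GV,HO}, and is central in \cite{L21}. Our commutator estimate has the same ingredients as the one in \cite{L19}, but it stops at a norm of $\rho$ instead of converting everything into moments. Interpolating directly with a fixed low moment, in place of an induction, was done by Chong, Lafleche and Saffirio \cite{CLS}. The final stability estimate is the method of Golse and Paul \cite{GP} and Loeper \cite{Lo}, as combined in \cite{L19,IL}; we include its proof for completeness. Apart from textbook analysis, the only results quoted without proof are the two recalled before Proposition~\ref{prop:stab}.

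\subsection{Main results}

We use the notation of \cite{L21}. A prime denotes the H\"older conjugate, a dot denotes a time derivative, and $\weight{t}=\sqrt{1+t^2}$. The rescaled Schatten norms are $\Nrm{\op}{\cL^r}=h^{-d/r'}(\tr|\op|^r)^{1/r}$, so that $\Nrm{\op}{\cL^\infty}$ is $h^{-d}$ times the operator norm. The mass is $M_0=\tr\op$, and for even $n\geq2$ we set
\begin{equation*}
	M_n=\tr(|\opp|^n\op),\qquad N_n=\tr(|x|^n\op),\qquad L_n=\tr(|x-t\opp|^n\op).
\end{equation*}
Given $r$ and $\fb$, define
\begin{equation*}
	p_n'=r'+\frac dn,\qquad \fb_n=\frac{nr'+d}{n+1},\qquad a=\frac d\fb-1.
\end{equation*}
As in \cite[Remark~1.4]{L21}, we consider solutions for which $M_n$ is locally bounded in time at fixed $\hbar$. Their existence and uniqueness are checked in Section~\ref{sec:Euler}.

\begin{theorem}\label{th:L}
	Let $d\geq3$, let $n\geq2$ be even, $r\in[1,\infty]$, and
	\begin{equation*}
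		\nabla K\in L^{\fb,\infty}\quad\text{with}\quad \fb_n\leq\fb<\tfrac d2.
	\end{equation*}
	Let $\op^\init\in\cL^r$ be a density operator with $M_n^\init+N_n^\init<\infty$, and put
	\begin{equation*}
		\kappa_n=\Nrm{\nabla K}{L^{\fb,\infty}}M_0^{(1+\frac1n)(1-\frac{\fb_n}{\fb})}\Nrm{\op^\init}{\cL^r}^{r'/\fb}.
	\end{equation*}
	There is $\eps_n>0$, depending only on $d$, $n$, $r$ and $\fb$, such that if
	\begin{equation}\label{eq:small}
		\kappa_n^n\,(M_n^\init)^{a-1}\,N_n^\init\leq\eps_n,
	\end{equation}
	then the solution of the \ref{eq:Hartree} equation is global and, for all $t\geq0$,
	\begin{equation*}
		L_n(t)\leq4^nN_n^\init,\qquad M_n(t)\leq4^nM_n^\init.
	\end{equation*}
\end{theorem}

\begin{remark}
	This contains \cite[Theorem~1]{L21}, with the threshold $\eps_n\kappa_n^{-n}(M_n^\init)^{1-a}$ for $N_n^\init$. The further conditions $\fb>\fb_4$ and $\fb>d/3$ imposed there are not needed. The second one has a simple meaning. A unitary dilation that contracts space by a factor $\delta$ multiplies the left side of \eqref{eq:small} by $\delta^{n(2-a)}$. So when $\fb>d/3$, every datum becomes admissible once it is concentrated enough.
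\end{remark}

In the next two theorems $\hbar\leq1$. The constant $C$ depends only on the exponents and on upper bounds for the norms and initial moments that are assumed finite. In particular, it does not depend on $t$ or $\hbar$.

\begin{theorem}\label{th:moments}
	Assume the hypotheses of Theorem~\ref{th:L}, including \eqref{eq:small}, at order $4$. Let $n\geq4$ be even and $M_n^\init<\infty$. Then for all $t\geq0$
	\begin{equation*}
		M_n\leq C,\qquad\Nrm{\rho}{L^{p_4}}\leq C\weight{t}^{-d/p_4'}.
	\end{equation*}
	If also $N_n^\init<\infty$, then
	\begin{equation*}
		L_n\leq C,\qquad N_n\leq C\weight{t}^n,\qquad\Nrm{\rho}{L^{p_n}}\leq C\weight{t}^{-d/p_n'}.
	\end{equation*}
\end{theorem}

\begin{remark}
	This contains \cite[Theorem~2]{L21}, where $M_n$ may grow like $\weight{t}^{c_n}$ unless $N_n^\init$ is small. Here $c_n=0$ always, and no smallness is required beyond order $4$. Finiteness of $N_n^\init$ is implicit in the bound on $N_n$ stated there, as one sees at $t=0$.
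\end{remark}

The last theorem is stated with the pseudo-distance of Golse and Paul \cite{GP}. Let $f$ and $\op$ have mass $1$. A coupling of $f$ and $\op$ is a measurable family of nonnegative trace class operators $\gam(z)$, $z=(x,\xi)\in\R^{2d}$, with $\tr\gam(z)=f(z)$ and $\int\gam(z)\dd z=\op$. Denoting by $y$ the quantum position variable, one sets
\begin{equation*}
	\Wh(f,\op)^2=\inf_{\gam}\int_{\R^{2d}}\tr\big((|y-x|^2+|\opp-\xi|^2)\,\gam(z)\big)\dd z.
\end{equation*}
We also use the Besov norm $\Nrm{g}{B^1_{1,\infty}}=\sup_{j\geq0}2^j\Nrm{\Delta_jg}{L^1}$, where $(\Delta_j)_{j\geq0}$ is an inhomogeneous Littlewood--Paley decomposition.

\begin{theorem}\label{th:CV}
	Assume the hypotheses of Theorem~\ref{th:L}, including \eqref{eq:small}, at order $4$, with $r=\infty$ and $M_0=1$. Assume that $\nabla K\in B^1_{1,\infty}\cap L^\fb$. Let $n_0$ and $n$ be even integers with
	\begin{equation}\label{eq:n0}
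		n_0>d,\qquad n\geq\frac{d+\fb\,(n_0-1)}{\fb-1},
	\end{equation}
	and suppose that $M_n^\init<\infty$ and $\opp_k^{n_0}\op^\init\in\cL^\infty$ for $k=1,\dots,d$. Then
	\begin{equation}\label{eq:Linfty}
		\Nrm{\rho(t)}{L^\infty}\leq C\weight{t}^{n_0}.
	\end{equation}
	Moreover, let $f\geq0$ be a solution of the \ref{eq:Vlasov} equation of mass $1$ with $\rho_f\in L^\infty_\loc(\R_+,L^\infty)$, and let $W^\init=\Wh(f^\init,\op^\init)$. Then for all $t\geq0$
	\begin{equation}\label{eq:CV}
		\Wh(f(t),\op(t))\leq e^{\Lambda(t)/2}\max\Big(W^\init,\,(W^\init)^{\exp(-\Lambda(t)/2)}\Big),
	\end{equation}
	where, for a constant $C_d$ depending only on $d$,
	\begin{equation*}
		\Lambda(t)=t+C_d\Nrm{\nabla K}{B^1_{1,\infty}}\int_0^t\big(\Nrm{\rho_f(s)}{L^\infty}+\Nrm{\rho(s)}{L^\infty}\big)\dd s.
	\end{equation*}
\end{theorem}

\begin{remark}
	This contains \cite[Theorem~5]{L21}, with $c=0$ in the notation of that theorem. The Lions--Perthame conditions \cite{LPe} imposed there on $f^\init$ serve to provide a solution with bounded $\rho_f$. The function $\lambda$ used there is at least $\Lambda$. Finally, for $\lambda\geq\Lambda$, the right side of \eqref{eq:CV} is at most $(W^\init)^{\exp(\theta\lambda)}\exp(e^\lambda)$ with $\theta=\frac12\sign\ln W^\init$.
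\end{remark}

\section{Free Transport}

Diagonalize $\op=\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ with $(\psi_j)$ orthonormal, and form the vector-valued function
\begin{equation*}
	\Psi=\big(\sqrt{\lambda_j}\,\psi_j\big)_j:\R^d\to\ell^2(\N),\qquad\text{so that}\quad\rho=|\Psi|^2.
\end{equation*}
Throughout, $n=2m$. Let $A=(A_1,\dots,A_d)$ be commuting self-adjoint operators. We write $A^m\Psi$ for the tensor with entries $A_{k_1}\cdots A_{k_m}\Psi$. Then $\tr(|A|^n\op)=\Nrm{A^m\Psi}{L^2}^2$. With $\sJ=\sJ_t=x-t\opp$, define
\begin{equation*}
	\mu_n=M_n^{1/n}=\Nrm{\opp^m\Psi}{L^2}^{1/m},\qquad\ell_n=L_n^{1/n}=\Nrm{\sJ^m\Psi}{L^2}^{1/m},\qquad\nu_n=\min(\mu_n,\ell_n/t).
\end{equation*}
It is understood that $\nu_n=\mu_n$ if $t=0$ or $L_n=\infty$.

Let $\sT_t=e^{-it|\opp|^2/(2\hbar)}$ be the free evolution and, for $t>0$, let $G_t(x)=e^{i|x|^2/(2\hbar t)}$. Then
\begin{equation}\label{eq:J}
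	\sJ_t=\sT_t\,x\,\sT_{-t}=-t\,G_t\,\opp\,G_t^{-1}.
\end{equation}
The first identity says that $\sJ$, like $\opp$, commutes with $i\hbar\partial_t-\frac12|\opp|^2$. The second transfers estimates from $\opp$ to $\sJ/t$, because replacing $\Psi$ by $G_t^{-1}\Psi$ changes neither $\rho$, nor $V$, nor the eigenvalues $\lambda_j$.

The next inequality is a known one of Lieb--Thirring type; see \cite{LP,L19,L21}. The proof below combines Rumin's frequency splitting \cite{Ru} with Hedberg's use of the maximal function \cite{He}. A related proof is given in \cite{Sa}.

\begin{lem}\label{lem:LT}
	Let $r\in(1,\infty]$, let $n\geq2$ be even and $t\geq0$. Then
	\begin{equation}\label{eq:LT}
		\Nrm{\rho}{L^{p_n}}^{p_n'}\leq C_{d,n,r}\Nrm{\op}{\cL^r}^{r'}\nu_n^d.
	\end{equation}
\end{lem}

\begin{proof}
	By \eqref{eq:J}, it is enough to prove \eqref{eq:LT} with $\mu_n$ in place of $\nu_n$. Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and let $P_R=\chi(\opp/R)$. This operator is the convolution with a rescaled Schwartz function whose squared $L^2$ norm is $C(R/h)^d$. Hence
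	\begin{equation*}
		\sum_j|P_R\psi_j|^2\leq C(R/h)^d,\qquad|P_R\psi_j|\leq C\mathcal M\psi_j,
	\end{equation*}
	where the first bound is Bessel's inequality and $\mathcal M$ is the Hardy--Littlewood maximal operator. H\"older's inequality in $j$ gives
	\begin{equation*}
		|P_R\Psi|^2\leq CR^{d/r'}g,\qquad g=h^{-d/r'}\Big(\sum_j\lambda_j^r\,(\mathcal M\psi_j)^2\Big)^{1/r},
	\end{equation*}
	with $g=\Nrm{\op}{\cL^\infty}$ if $r=\infty$. As $\mathcal M$ is bounded on $L^2$, we have $\Nrm{g}{L^r}\leq C\Nrm{\op}{\cL^r}$. For the high frequencies, set
	\begin{equation*}
		w=\int_0^\infty|\Psi-P_R\Psi|^2R^{n-1}\dd R.
	\end{equation*}
	Since $\int_0^\infty|1-\chi(\xi/R)|^2R^{n-1}\dd R\leq C|\xi|^n$, Plancherel's theorem gives $\Nrm{w}{L^1}\leq CM_n$.

	Now average the inequality $\rho\leq2|P_R\Psi|^2+2|\Psi-P_R\Psi|^2$ over $R\in(0,S)$ with the weight $R^{n-1}$. For almost every $x$ and all $S>0$, we get
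	\begin{equation*}
		\rho\leq C\big(S^{d/r'}g+S^{-n}w\big).
	\end{equation*}
	The best $S$ yields $\rho\leq Cg^\theta w^{1-\theta}$ with $\theta=r'/p_n'$. Since $1/p_n=\theta/r+1-\theta$ and $(1-\theta)p_n'=d/n$, H\"older's inequality in $x$ finishes the proof.
\end{proof}

\section{Propagation of moments}

\subsection{Classical case}

We begin with a formal computation, which explains the exponents and is not used afterwards. Along the characteristics of the \ref{eq:Vlasov} equation, $\xi$ has derivative $E_f$ and $x-t\xi$ has derivative $-tE_f$. By Minkowski's inequality, their norms in $L^n(f\dd x\dd\xi)$ vary at rates at most $F$ and $tF$, where
\begin{equation*}
	F=\Big(\int_{\R^d}|E_f|^n\rho_f\Big)^{1/n}\leq\Nrm{\rho_f}{L^q}^{1/n}\Nrm{E_f}{L^{nq'}}\leq C\Nrm{\nabla K}{L^{\fb,\infty}}\Nrm{\rho_f}{L^q}^{1+1/n}.
\end{equation*}
The last step is the weak Young inequality, and it requires $q=q_n$, where
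\begin{equation}\label{eq:q}
	q_n'=\fb\,\big(1+\tfrac1n\big).
\end{equation}
Note that $\fb\geq\fb_n$ is the same as $q_n'\geq p_n'$. We now show that exactly the same bound holds for the \ref{eq:Hartree} equation.

\subsection{Boundedness of Eulerian moments}\label{sec:Euler}

In this subsection $\fb_n\leq\fb<d/2$. This forces $r>1$, $\fb>1$ and $1<a<n$.

\subsubsection{The commutator}

We need the Gagliardo--Nirenberg inequality \cite{Ni} for $\ell^2$-valued functions. The usual proof applies, and we recall it.

\begin{lem}\label{lem:GN}
	Let $q\in(1,\infty)$ and $\Psi\in H^m\cap L^{2q}$. For $0\leq j\leq m$, define $s_j$ by $\frac12-\frac1{s_j}=\frac1{2q'}(1-\frac jm)$. Then
	\begin{equation*}
		\Nrm{\nabla^j\Psi}{L^{s_j}}\leq C\Nrm{\rho}{L^q}^{\frac12(1-\frac jm)}\Nrm{\nabla^m\Psi}{L^2}^{\frac jm}.
	\end{equation*}
\end{lem}

\begin{proof}
	By density, take $\Psi\in C_c^\infty$. For $s\geq2$, an integration by parts gives
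	\begin{equation*}
		\int|\nabla u|^s\leq C\int|u|\,|\nabla u|^{s-2}\,|\nabla^2u|.
	\end{equation*}
	Apply this to $u=\nabla^{j-1}\Psi$ and $s=s_j$, for $0<j<m$. As $1/s_j$ is affine in $j$, H\"older's inequality shows that $g_j=\Nrm{\nabla^j\Psi}{L^{s_j}}$ satisfies $g_j^2\leq Cg_{j-1}g_{j+1}$. Thus $\ln g_j+C'j^2$ is convex in $j$, and $g_j\leq Cg_0^{1-j/m}g_m^{j/m}$. Since $s_0=2q$ and $s_m=2$, this is the claim.
\end{proof}

\begin{lem}\label{lem:com}
	Let $V=K*|\Psi|^2$ and $q=q_n$. Then
	\begin{equation*}
		\Nrm{[\nabla^m,V]\Psi}{L^2}\leq C_{d,n,\fb}\Nrm{\nabla K}{L^{\fb,\infty}}\Nrm{\rho}{L^q}^{1+\frac1n}\Nrm{\nabla^m\Psi}{L^2}^{1-\frac1m}.
	\end{equation*}
\end{lem}

\begin{proof}
	Each term in the Leibniz expansion of the commutator has at least one derivative on $V$. Put that derivative on $K$ and the others on $|\Psi|^2$. This gives
	\begin{equation*}
		|[\nabla^m,V]\Psi|\leq C\sum_{i+j+k=m-1}\big(|\nabla K|*(|\nabla^i\Psi|\,|\nabla^j\Psi|)\big)\,|\nabla^k\Psi|.
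	\end{equation*}
	The exponents $s_i$, $s_j$, $s_k$ of Lemma~\ref{lem:GN} lie in $(2,\infty)$, and by \eqref{eq:q}
	\begin{equation*}
		\frac32-\frac1{s_i}-\frac1{s_j}-\frac1{s_k}=\frac1{2q'}\Big(3-\frac{m-1}m\Big)=\frac1\fb.
	\end{equation*}
	By the H\"older and weak Young inequalities, each term therefore has $L^2$ norm at most
	\begin{equation*}
		C\Nrm{\nabla K}{L^{\fb,\infty}}\Nrm{\nabla^i\Psi}{L^{s_i}}\Nrm{\nabla^j\Psi}{L^{s_j}}\Nrm{\nabla^k\Psi}{L^{s_k}}.
	\end{equation*}
	Apply Lemma~\ref{lem:GN} to the last three factors.
\end{proof}

\subsubsection{Solutions at fixed $\hbar$}

The \ref{eq:Hartree} equation amounts to $i\hbar\,\partial_t\Psi=H\Psi$. Its local theory is standard (compare \cite{GV,Ca97}), and it follows from what we have just proved. Since $q_n'>d/n$, we have $H^m\subset L^{2q_n}$. Since $a<n$, we have $q_n'<d/a$. By Sobolev's embedding, up to an irrelevant additive constant, $K\in L^{d/a,\infty}\subset L^{q_n'}+L^\infty$. Hence
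\begin{equation*}
	\Nrm{K*\langle\Psi_1,\Psi_2\rangle_{\ell^2}}{L^\infty}\leq C\Nrm{\Psi_1}{H^m}\Nrm{\Psi_2}{H^m}.
\end{equation*}
The proof of Lemma~\ref{lem:com} treats the three factors separately. It thus shows that the trilinear map $(K*\langle\Psi_1,\Psi_2\rangle_{\ell^2})\Psi_3$ is bounded for the norm $\Nrm{\Psi}{H^m}$. By \eqref{eq:J}, it is also bounded for the norm $\Nrm{\Psi}{H^m}+\Nrm{\sJ_t^m\Psi}{L^2}$, locally uniformly in $t$.

Picard iteration for $\sT_{-t}\Psi$ now gives a unique maximal solution for the first norm, and for the second if $N_n^\init<\infty$. The solution continues as long as the norm stays bounded. It therefore suffices to prove our bounds on the maximal interval of existence. As $V$ is real and bounded, $H$ generates a unitary propagator $U(t)$, and $\op(t)=U(t)\op^\init U(t)^*$. So $M_0$ and $\Nrm{\op}{\cL^r}$ are conserved.

\subsubsection{Global estimate}

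\begin{prop}\label{prop:ODE}
	Let $M_n^\init<\infty$, and set $F_n=C_{d,n,\fb}\Nrm{\nabla K}{L^{\fb,\infty}}\Nrm{\rho}{L^{q_n}}^{1+1/n}$. Then $\mu_n$ is locally Lipschitz in time, and so is $\ell_n$ if $N_n^\init<\infty$. Almost everywhere,
	\begin{equation}\label{eq:ODE}
		|\dot\mu_n|\leq F_n,\qquad|\dot\ell_n|\leq t\,F_n.
	\end{equation}
\end{prop}

\begin{proof}
	Let $A=\opp$ or $A=\sJ$. Since $A$ commutes with the free equation,
	\begin{equation*}
		(i\hbar\,\partial_t-H)A^m\Psi=[A^m,V]\Psi
	\end{equation*}
	in the Duhamel sense in $L^2$. The propagator is unitary, so $u=\Nrm{A^m\Psi}{L^2}$ is locally Lipschitz and $|\dot u|\leq\hbar^{-1}\Nrm{[A^m,V]\Psi}{L^2}$.

	For $A=\opp$, Lemma~\ref{lem:com} multiplied by $\hbar^{m-1}$ gives $|\dot u|\leq F_nu^{1-1/m}$. For $A=\sJ$, apply the lemma to $G_t^{-1}\Psi$ and multiply by $t^m\hbar^{m-1}$. By \eqref{eq:J}, this gives $|\dot u|\leq tF_nu^{1-1/m}$. Finally $u>0$, because $A^m$ is injective and $\Psi\neq0$, and $u^{1/m}$ equals $\mu_n$ or $\ell_n$.
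\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:L}}]
	Let $q=q_n$. Since $q'\geq p_n'$, H\"older's inequality gives
	\begin{equation}\label{eq:Holder}
		\Nrm{\rho}{L^q}^{q'}\leq M_0^{q'-p_n'}\Nrm{\rho}{L^{p_n}}^{p_n'}.
	\end{equation}
	Raise this to the power $1/\fb$ and use Lemma~\ref{lem:LT}. As $q'/\fb=1+1/n$ and $d/\fb=1+a$, we obtain
	\begin{equation*}
		F_n\leq C_0\,\kappa_n\,\nu_n^{1+a},
	\end{equation*}
	where $C_0$ depends only on $d$, $n$, $r$ and $\fb$. Define
	\begin{equation*}
		\tau=\frac{\ell_n(0)}{\mu_n(0)},\qquad Y=\ell_n+\tau\mu_n.
	\end{equation*}
	Then $Y(0)=2\ell_n(0)$ and $(t+\tau)\,\nu_n\leq Y$. By \eqref{eq:ODE},
	\begin{equation*}
		\dot Y\leq(t+\tau)\,F_n\leq C_0\,\kappa_n\,(t+\tau)^{-a}\,Y^{1+a}.
	\end{equation*}
	Since $a>1$, integrating from $0$ gives
	\begin{equation*}
		\Big(\frac{Y(0)}{Y(t)}\Big)^a\geq1-a'C_0\,\kappa_n\,\tau^{1-a}\,Y(0)^a=1-2^aa'C_0\,\kappa_n\,\mu_n(0)^{a-1}\ell_n(0).
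	\end{equation*}
	Take $\eps_n=(2^{a+1}a'C_0)^{-n}$. Under \eqref{eq:small}, the right side is at least $1/2$, so $Y(t)\leq4\ell_n(0)$. Hence $\ell_n(t)\leq4\ell_n(0)$ and $\mu_n(t)\leq4\mu_n(0)$, and the solution is global.
\end{proof}

\subsection{Application to the semiclassical limit}

\subsubsection{Higher moments}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:moments}}]
	Theorem~\ref{th:L} gives $\nu_4\leq C\weight{t}^{-1}$, and the bound in $L^{p_4}$ follows from Lemma~\ref{lem:LT}. The condition $\fb_4<d/2$ implies $r'<d$, so that $\fb_n\leq\fb_4\leq\fb$. Section~\ref{sec:Euler} therefore applies at order $n$. By uniqueness, the solution it provides is the one of Theorem~\ref{th:L}.

	\smallskip\noindent\textbf{\textit{Step 1. Velocity and Eulerian moments.}}
	Let $q=q_n$. We claim that for some $\sigma\in[0,1]$
	\begin{equation}\label{eq:tame}
		F_n\leq C\,\nu_4^{1+a-\sigma}\,\nu_n^\sigma\leq C\,\nu_4^a\,(\nu_4+\nu_n).
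	\end{equation}
	If $q'\geq p_4'$, use \eqref{eq:Holder} with $p_4$ in place of $p_n$, and take $\sigma=0$. Otherwise $n>4$ and $q'=(1-\theta)p_4'+\theta p_n'$ with $\theta\in(0,1]$. By H\"older's inequality and Lemma~\ref{lem:LT},
	\begin{equation*}
		\Nrm{\rho}{L^q}^{q'}\leq\Nrm{\rho}{L^{p_4}}^{(1-\theta)p_4'}\Nrm{\rho}{L^{p_n}}^{\theta p_n'}\leq C\,\nu_4^{(1-\theta)d}\,\nu_n^{\theta d}.
	\end{equation*}
	This is \eqref{eq:tame} with $\sigma=\theta d/\fb$. We do have $\sigma\leq1$, because
	\begin{equation*}
		\theta d\,\big(\tfrac14-\tfrac1n\big)=p_4'-q'=\tfrac54\,\fb_4-\big(1+\tfrac1n\big)\,\fb\leq\fb\,\big(\tfrac14-\tfrac1n\big).
	\end{equation*}
	Inserting \eqref{eq:tame} into \eqref{eq:ODE} gives the linear inequalities
	\begin{equation*}
		\dot\mu_n\leq C\weight{t}^{-a}(1+\mu_n),\qquad\dot\ell_n\leq C\weight{t}^{-a}(1+\ell_n),
	\end{equation*}
	the second one when $N_n^\init<\infty$. As $a>1$, Gr\"onwall's lemma bounds $M_n$ and $L_n$ for all times. Lemma~\ref{lem:LT} then gives the decay in $L^{p_n}$.

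	\smallskip\noindent\textbf{\textit{Step 2. Space moments.}}
	We would like to apply the triangle inequality to $x=\sJ+t\opp$, but $\sJ$ and $\opp$ do not commute. Adding a variable restores commutativity, as in the joint measurement of Arthurs and Kelly \cite{AK}. Let
	\begin{equation*}
		\Phi(x,y)=\Psi(x)\,\pi^{-d/4}e^{-|y|^2/2},\qquad\opp_y=-i\hbar\nabla_y.
	\end{equation*}
	For a commuting $d$-tuple $A$ of real linear combinations of the components of $x$, $y$, $\opp$ and $\opp_y$, let $\|A\|_\Phi=\Nrm{A^m\Phi}{L^2}^{1/m}$. This is the $L^n$ norm of $|A|$ for the spectral measure of $\Phi$. If all components of $A$ and $B$ commute, Minkowski's inequality for their joint spectral measure gives $\|A+B\|_\Phi\leq\|A\|_\Phi+\|B\|_\Phi$.

	The components of $X=x-y$ and $P=\opp+\opp_y$ all commute, and $X-tP=\sJ-(y+t\opp_y)$. Therefore
	\begin{align*}
		N_n^{1/n}&\leq\|y\|_\Phi+\|X\|_\Phi\leq\|y\|_\Phi+\|X-tP\|_\Phi+t\,\|P\|_\Phi\\
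		&\leq\ell_n+t\mu_n+\|y\|_\Phi+\|y+t\opp_y\|_\Phi+t\,\|\opp_y\|_\Phi.
	\end{align*}
	The last three terms involve only $M_0$ and the Gaussian. As $\hbar\leq1$, their sum is at most $CM_0^{1/n}\weight{t}$. With Step~1, this gives $N_n\leq C\weight{t}^n$.
\end{proof}

\subsubsection{Boundedness of the spatial density}

\begin{prop}\label{prop:Linfty}
	Under the hypotheses of Theorem~\ref{th:CV}, we have $\op(t)\leq Ch^d\weight{t}^{n_0}\weight{\opp}^{-n_0}$ as operators, and \eqref{eq:Linfty} holds.
\end{prop}

\begin{proof}
	Write $n_0=2m_0$. By \eqref{eq:n0}, $n\geq n_0\geq4$. Theorem~\ref{th:moments} and Lemma~\ref{lem:LT} show that $\mu_n$ and $\Nrm{\rho}{L^1\cap L^{p_n}}$ are bounded in time, where $p_n'=1+d/n$.

	\smallskip\noindent\textbf{\textit{Step 1. The force field.}}
	Let $0\leq k<m_0$, and define $q$ by $q'=\fb\,(1-k/n)$. Condition \eqref{eq:n0} gives $\fb\,(n-k)\geq n+d$, that is $q'\geq p_n'$. For this $q$, the exponents of Lemma~\ref{lem:GN} satisfy $1/s_i+1/s_j=1/\fb'$ whenever $i+j=k$. By the Leibniz rule and that lemma,
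	\begin{equation*}
		\hbar^k\Nrm{\nabla^kE}{L^\infty}\leq\hbar^k\Nrm{\nabla K}{L^\fb}\Nrm{\nabla^k\rho}{L^{\fb'}}\leq C\Nrm{\rho}{L^q}^{1-k/n}\mu_n^k\leq C.
	\end{equation*}

	\noindent\textbf{\textit{Step 2. The propagator.}}
	By Step~1, $V$ is bounded in $W^{m_0,\infty}$ at fixed $\hbar$, so $U(t)$ preserves $H^{m_0}$. Let $\psi=U(t)\psi^\init$ with $\psi^\init\in H^{m_0}$. For $1\leq j\leq m_0$, arguing as in Proposition~\ref{prop:ODE} and using Step~1,
	\begin{equation*}
		\frac{\mathrm d}{\mathrm dt}\Nrm{\opp^j\psi}{L^2}\leq\frac1\hbar\Nrm{[\opp^j,V]\psi}{L^2}\leq C\sum_{i<j}\Nrm{\opp^i\psi}{L^2}.
	\end{equation*}
	Integrating successively gives $\Nrm{\opp^j\psi}{L^2}\leq C\weight{t}^j\Nrm{\weight{\opp}^{m_0}\psi^\init}{L^2}$. Hence the operator $Q=\weight{\opp}^{m_0}U(t)\weight{\opp}^{-m_0}$ has norm at most $C\weight{t}^{m_0}$.

	\smallskip\noindent\textbf{\textit{Step 3. The density.}}
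	The weight $w=1+\sum_k\opp_k^{n_0}$ is comparable to $\weight{\opp}^{n_0}$. By hypothesis, $S=w\op^\init$ has operator norm at most $Ch^d$. Thus $(\op^\init)^2=w^{-1}SS^*w^{-1}\leq C^2h^{2d}w^{-2}$. The square root is operator monotone, so $\op^\init\leq Ch^d\weight{\opp}^{-n_0}$. Conjugating by $U(t)$, we find
	\begin{equation*}
		\op(t)\leq Ch^d\weight{\opp}^{-m_0}QQ^*\weight{\opp}^{-m_0}\leq Ch^d\weight{t}^{n_0}\weight{\opp}^{-n_0}.
	\end{equation*}
	For every real $\varphi\in C_c^\infty(\R^d)$, it follows that
	\begin{equation*}
		\int\rho\,\varphi^2=\tr(\varphi\,\op\,\varphi)\leq C\weight{t}^{n_0}\int\weight{\xi}^{-n_0}\dd\xi\int\varphi^2.
	\end{equation*}
	The integral in $\xi$ converges because $n_0>d$. This proves \eqref{eq:Linfty}.
\end{proof}

\subsubsection{Stability}

We use two classical results. The first is Loeper's inequality \cite[Section~2]{Lo}: bounded probability densities on $\R^d$ with finite second moments satisfy
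\begin{equation}\label{eq:Loeper}
	\Nrm{\nabla\Delta^{-1}(\rho_1-\rho_2)}{L^2}\leq\max\big(\Nrm{\rho_1}{L^\infty},\Nrm{\rho_2}{L^\infty}\big)^{1/2}\,W_2(\rho_1,\rho_2),
\end{equation}
where $W_2$ is the quadratic Wasserstein distance. The second follows from the superposition principle \cite[Section~3]{AC}. If a vector field grows at most linearly and has unique trajectories, then every nonnegative solution of finite mass of its continuity equation is the image of its initial datum by the flow.

The next proposition completes the proof of Theorem~\ref{th:CV}.

\begin{prop}\label{prop:stab}
	Under the hypotheses of Theorem~\ref{th:CV}, inequality \eqref{eq:CV} holds.
\end{prop}

\begin{proof}
	We may assume $W^\init<\infty$. Let $B=\Nrm{\nabla K}{B^1_{1,\infty}}$ and $R(t)=\Nrm{\rho_f}{L^\infty}+\Nrm{\rho}{L^\infty}$. The function $R$ is locally bounded by Proposition~\ref{prop:Linfty}. In this proof, $C$ depends only on $d$.

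	\smallskip\noindent\textbf{\textit{Step 1. The forces.}}
	We have $\Nrm{\Delta_j\nabla K}{L^1}\leq2^{-j}B$. So $E$ and $E_f$ are bounded, and Bernstein's inequality gives
	\begin{equation}\label{eq:loglip}
		|E_f(x)-E_f(y)|\leq CBR\sum_{j\geq0}\min(|x-y|,2^{-j}).
	\end{equation}
	The same bound on the blocks gives $|\eta|\,|\widehat{\nabla K}(\eta)|\leq CB$. By Plancherel's theorem,
	\begin{equation}\label{eq:L2}
		\Nrm{E-E_f}{L^2}\leq CB\Nrm{\nabla\Delta^{-1}(\rho-\rho_f)}{L^2}.
	\end{equation}
	By \eqref{eq:loglip}, the divergence-free field $(\xi,E_f)$ is log-Lipschitz. It therefore has a unique flow $Z_t=(X_t,\Xi_t)$, which preserves Lebesgue measure, and $f(t)\circ Z_t=f^\init$.

	\smallskip\noindent\textbf{\textit{Step 2. The coupling.}}
	Let $\gam^\init$ be a coupling of $f^\init$ and $\op^\init$ with finite cost. The formula $\gam(t,Z_t(z))=U(t)\gam^\init(z)U(t)^*$ defines a coupling of $f(t)$ and $\op(t)$. Fix an orthonormal basis $(e_j)$ of $L^2(\R^d)$ and put
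	\begin{equation*}
		\Phi(t,z,\cdot)=\big(U(t)\,\gam^\init(z)^{1/2}e_j\big)_j,\qquad u=(y-X_t(z))\,\Phi,\qquad v=(\opp-\Xi_t(z))\,\Phi.
	\end{equation*}
	With norms taken in $L^2(\mathrm dz\dd y)$, the cost of $\gam(t)$ is $D^2=\|u\|^2+\|v\|^2>0$. Since $V\in W^{1,\infty}$, the propagator preserves $H^1\cap L^2(|y|^2\dd y)$, and in the Duhamel sense
	\begin{equation*}
		\big(\partial_t+\tfrac i\hbar H\big)u=v,\qquad\big(\partial_t+\tfrac i\hbar H\big)v=\big(E(y)-E_f(X_t(z))\big)\Phi.
	\end{equation*}
	Let $\pi$ be the image of $|\Phi|^2\dd z\dd y$ under $(z,y)\mapsto(X_t(z),y)$. Its marginals are $\rho_f$ and $\rho$, and $\int|x-y|^2\dd\pi\leq D^2$. In particular $W_2(\rho_f,\rho)\leq D$. Both densities have finite second moments, since $\rho$ does by Theorem~\ref{th:moments}. By unitarity, $D$ is locally Lipschitz and
	\begin{equation*}
		\dot D\leq\tfrac12D+\Nrm{E(y)-E_f(y)}{L^2(\pi)}+\Nrm{E_f(y)-E_f(x)}{L^2(\pi)}.
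	\end{equation*}
	The first norm is at most $R^{1/2}\Nrm{E-E_f}{L^2}\leq CBRD$, by \eqref{eq:L2} and \eqref{eq:Loeper}. By \eqref{eq:loglip} and Minkowski's inequality, the second is at most
	\begin{equation*}
		CBR\sum_{j\geq0}\min(D,2^{-j})\leq CBR\,D\,\big(1+(\ln D)_-\big),
	\end{equation*}
	where $s_-=\max(-s,0)$.

	\smallskip\noindent\textbf{\textit{Step 3. Integration.}}
	For a suitable $C_d$ in the definition of $\Lambda$, we have shown that $\zeta=\ln D$ satisfies
	\begin{equation*}
		\dot\zeta\leq\tfrac12\,\dot\Lambda\,(1+\zeta_-).
	\end{equation*}
	The function $\Lambda/2+\max\big(\zeta(0),\zeta(0)\,e^{-\Lambda/2}\big)$ has the same initial value and satisfies the reverse inequality. As $s\mapsto s_-$ is Lipschitz, this function bounds $\zeta$ from above. Take exponentials, use $\Wh(f(t),\op(t))\leq D(t)$, and let $D(0)$ tend to $W^\init$. This gives \eqref{eq:CV}.
\end{proof}

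\end{document}
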